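\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\chl}{\chi_{\ell}}
\newcommand{\lm}{\lambda}

\begin{document}
\title[A Shuffling Proof for Partial List Colorings]
  {A Shuffling Proof of the Lower Bound for Partial List Colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{05C15}
\begin{abstract}
  Suppose that an $n$-vertex graph is $s$-choosable, but its vertices
  have lists of only $t<s$ colors.
  Chappell proved that at least $q_{s,t}\cdot n$ vertices can still be
  colored, where $q_{s,t}$ is a root of an explicit polynomial,
  and that this inequality is strict when $t>1$.
  We obtain both statements at once by shuffling the colors.
  We also prove in full the estimate
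  $q_{s,t}>\frac67\cdot\frac ts$.
\end{abstract}
\maketitle

\section{Introduction} \label{S:intro}

Throughout, $G$ is a simple graph with $n\ge1$ vertices.
A \emph{$t$-assignment} $L$ gives each vertex $v$ a list $L(v)$ of
$t$ colors.
A \emph{partial $L$-coloring} gives some of the vertices colors from
their lists, with no two neighbors colored alike;
it \emph{misses} the other vertices.
If every $s$-assignment admits such a coloring that misses no vertex,
then $G$ is \emph{$s$-choosable}, and the smallest such $s$ is the
\emph{list-chromatic number} $\chl$.
Choosability goes back to Vizing~\cite{Viz76} and to
Erd\H os, Rubin, and Taylor~\cite{ERT79}.

Shorter lists may force us to miss some vertices.
With $L$ running over the $t$-assignments of $G$, put
\[
\lm_t:=\min_L\,
  \{\text{largest number of vertices in a partial $L$-coloring}\}.
\]
Albertson, Grossman, and Haas~\cite{AGH00} conjectured that
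$\lm_t\ge tn/\chl$ for $t\le\chl$.
This is true when $t$ divides $\chl$~\cite{HHM03},
but Noel~\cite{Noe26} recently disproved it in general,
using a graph with $n=14$, $\chl=3$, and $\lm_2=9$.
Chappell~\cite{Cha99} proved a lower bound,
Theorem~\ref{T:main} below, that always exceeds $\frac67$ of the
conjectured one.
Voigt~\cite{Voi00} gave an algorithmic version of it.

We will simplify Chappell's proof, which is itself short.
We keep its basic idea, which he adapted from~\cite{AGH00}:
color $G$ after adding the same new colors to every list,
and then hand old colors at random to the new color classes.
Chappell hands out the colors independently, with probabilities tuned to
a root of a polynomial.
He then needs a second argument to exclude equality, and for this he
shows that the root is irrational.
We instead deal a fixed number of colors to each new class,
and we read this number off from the unknown $\lm_t$ itself.
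One rule colors all the vertices, the root plays no part in the
construction, and the inequality comes out strict with no second
argument.
Averaging over subsets of a fixed size is a standard device;
the closest use we know is the golden ratio bound of
Lieberherr and Specker~\cite{LS81} for partial satisfiability.

\section{The Results} \label{S:results}

Given integers $s>t>0$, the polynomial
\[
f_{s,t}(x):=1-x-\left(1-\frac{1-x}{s-t}\right)^t
\]
is strictly decreasing for $x\ge0$, positive at $0$, and negative at $1$.
As in~\cite{Cha99}, its zero in $(0,1)$ is called $q_{s,t}$.

\begin{theorem}[Chappell {\cite{Cha99}}] \label{T:main}
Let $s>t>0$. Every $s$-choosable graph satisfies
$\lm_t\ge q_{s,t}\cdot n$, with strict inequality when $t>1$.
\end{theorem}

\begin{proof}
Write $u=s-t$, $k=n-\lm_t$, and $r=k/n$.
We need $f_{s,t}(\lm_t/n)\le0$, that is, $r\le(1-r/u)^t$,
strictly when $t>1$.
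This is clear if $k=0$, so assume $0<k<n$
(one vertex can always be colored).

Fix a $t$-assignment $L$ for which every partial $L$-coloring misses at
least $k$ vertices.
The lists use at most $tn$ colors, so we may regard them as subsets of
a set $P$ of exactly $tun$ colors, disjoint from $\{1,\dots,u\}$.
Let $\varphi$ be a proper coloring of $G$ from the lists
$L(v)\cup\{1,\dots,u\}$.

Shuffle $P$ uniformly at random.
Rename the first $tk$ colors $1$, the next $tk$ colors $2$, and so on
up to $u$; the remaining colors keep their names.
\emph{Give each vertex $v$ a color of $L(v)$ whose name is now
$\varphi(v)$, if there is one.}
Neighbors ask for different names, so this is a partial $L$-coloring,
and it misses at least $k=rn$ vertices.

If $\varphi(v)\in P$, then $v$ is missed just when $\varphi(v)$ is
renamed, which has probability $r$.
Otherwise $v$ is missed just when its $t$ colors all avoid a given block
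of $tk$ positions, which has probability
\[
p=\prod_{j=0}^{t-1}\left(1-\frac{tk}{tun-j}\right).
\]
Vertices of the second kind exist, because $k>0$.
The $n$ probabilities average at least $r$, so $r\le p$.
Finally, the factors of $p$ are positive, the first equals $1-r/u$,
and all later ones are smaller.
Hence $r\le p\le(1-r/u)^t$, and the last inequality is strict when
$t>1$.
\end{proof}

The inequality $r\le p$, which also holds when $k=0$, says slightly more
than the theorem.
For $s=3$ and $t=2$ it gives the first assertion below.
The second, due to Chappell, is Theorem~\ref{T:main} with
$q_{3,2}=\frac{\sqrt5-1}{2}$.

\begin{corollary} \label{C:golden}
Every $3$-choosable graph satisfies
\[
(n-\lm_2)(2n-1)\le\lm_2(2\lm_2-1)
\qquad\text{and}\qquad
\lm_2>\frac{\sqrt5-1}{2}\cdot n.
\]
\end{corollary}

\begin{remark} \label{R:small}
The difference can survive rounding.
For $n=21$ the second inequality gives $\lm_2\ge13$,
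while the first gives $\lm_2\ge14$, since $8\cdot41>13\cdot25$.
For $n=14$ both give $\lm_2\ge9$, which Noel's graph attains.
\end{remark}

We turn to the comparison with the conjectured value.

\begin{corollary}[Chappell {\cite{Cha99}}] \label{C:sixsevenths}
For $0<t\le\chl$ we have $\lm_t>\frac67\cdot\frac{tn}{\chl}$.
\end{corollary}

For $t=\chl$ this holds because $\lm_t=n$.
For smaller $t$, apply Theorem~\ref{T:main} and the next lemma with
$s=\chl$.
The lemma is also Chappell's, but~\cite{Cha99} omits its final calculus
verification (see the arXiv version), so we give a complete proof.

\begin{lemma} \label{L:estimate}
For $s>t>0$ we have $\frac67\cdot\frac ts<q_{s,t}\le\frac ts$.
\end{lemma}

\begin{proof}
Bernoulli's inequality gives
$f_{s,t}(t/s)=1-t/s-(1-1/s)^t\le0$, which is the upper bound.

For the lower bound, write $q=q_{s,t}$, $a=t/(s-t)$, and
$z=q/(1-q)>0$.
From $f_{s,t}(q)=0$ we get $1-q<e^{-a(1-q)}$, that is,
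$a<(1+z)\ln(1+z)$.
We use the estimate supplied by Simpson's rule,
\[
\ln(1+z)\le\frac{z(z^2+12z+12)}{6(1+z)(2+z)}\qquad(z\ge0).
\]
It holds because the right side minus the left vanishes at $0$ and has
derivative $z^4/\bigl(6(1+z)^2(2+z)^2\bigr)$.
Therefore
\begin{align*}
q\cdot\frac st=\frac{z}{1+z}\left(1+\frac1a\right)
&>\frac{1}{1+z}\left(z+\frac{6(2+z)}{z^2+12z+12}\right)\\
&=\frac{z^3+12z^2+18z+12}{z^3+13z^2+24z+12}.
\end{align*}
Seven times the last numerator minus six times the denominator is
\[
z^3+6z^2-18z+12=(z-1)^2(z+2)+(6z^2-15z+10).
\]
This is positive, since the final quadratic has discriminant $-15$.
Thus $q\cdot\frac st>\frac67$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AGH00}
M.~O. Albertson, S.~Grossman, and R.~Haas,
\emph{Partial list colorings},
Discrete Math. \textbf{214} (2000), 235--240.

\bibitem{Cha99}
G.~G. Chappell,
\emph{A lower bound for partial list colorings},
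J. Graph Theory \textbf{32} (1999), 390--393;
arXiv:math/9805066.

\bibitem{ERT79}
P.~Erd\H os, A.~L. Rubin, and H.~Taylor,
\emph{Choosability in graphs},
Congr. Numer. \textbf{26} (1979), 125--157.

\bibitem{HHM03}
R.~Haas, D.~Hanson, and G.~MacGillivray,
\emph{Bounds for partial list colourings},
Ars Combin. \textbf{67} (2003), 27--31.

\bibitem{LS81}
K.~J. Lieberherr and E.~Specker,
\emph{Complexity of partial satisfaction},
J. ACM \textbf{28} (1981), 411--421.

\bibitem{Noe26}
J.~A. Noel,
\emph{The Partial List Colouring Conjecture is false},
arXiv:2609.23291 (2026).

\bibitem{Viz76}
V.~G. Vizing,
\emph{Coloring the vertices of a graph in prescribed colors}
(in Russian),
Diskret. Analiz \textbf{29} (1976), 3--10.

\bibitem{Voi00}
M.~Voigt,
\emph{Algorithmic aspects of partial list colourings},
Combin. Probab. Comput. \textbf{9} (2000), 375--380.

\end{thebibliography}

\end{document}
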